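\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{On inertia groups of irreducible weak modules:\\
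the realization problem in orbifold theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restriction of an irreducible weak module of a simple vertex operator
algebra $V$ to a finite orbifold is governed by the inertia group of the
module and a class in its second cohomology. We study which groups and
classes occur for a fixed $V$. We construct irreducible weak modules from
connections on curves in the associated variety, and obtain a geometric
criterion under which both invariants can be prescribed. For a simple affine
vertex operator algebra at any noncritical, nonintegrable level, and for the
Heisenberg vertex operator algebra, every finite group of automorphisms with
every cohomology class is the full inertia group of continuum many
irreducible modules. For $U$ strongly finitely generated of CFT type and
$n\ge3$, all subgroups of $S_n$ and all their classes occur for the
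permutation orbifold of $U^{\otimes n}$ if and only if $U$ is not
$C_2$--cofinite.
\end{abstract}

\section{Introduction}

\subsection*{Inertia groups in orbifold theory}
Let $V$ be a vertex operator algebra and $M$ an irreducible weak $V$--module.
The automorphisms $g$ of $V$ with $g\circ M\cong M$ form the \emph{inertia
group} $I_M$. This group acts projectively on $M$, and the action determines a
class $\alpha_M\in H^2(I_M,\C^\times)$. For a finite subgroup $G$ of $\Aut(V)$
we put $G_M=G\cap I_M$, and we use the same symbol $\alpha_M$ for the
restricted class. For ordinary modules, the work of Dong--Mason \cite{DM1},
Dong--Yamskulna \cite{DY} and Miyamoto--Tanabe \cite{MT} shows that the pair
$(G_M,\alpha_M)$ controls the decomposition of $M$ over the fixed point
subalgebra $V^G$.

\subsection*{Earlier results for weak modules}
Weak modules were treated in \cite{ALPY1} for cyclic groups. For arbitrary
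finite groups the following is known.

\begin{thm}\label{known}
Let $G\le\Aut(V)$ be finite and let $M$ be an irreducible weak $V$--module.
\begin{itemize}
\item[(1)] {\rm\cite{ALPY2}} If $G_M=1$, then $M$ is irreducible over $V^G$.
\item[(2)] {\rm\cite{DRY}} If $V$ is simple, then
$M=\bigoplus_\lambda W_\lambda\otimes M_\lambda$, where $W_\lambda$ runs over
all irreducible modules of the twisted group algebra $\C^{\alpha_M}[G_M]$, and
the $M_\lambda$ are irreducible, pairwise non-isomorphic weak $V^G$--modules.
\end{itemize}
\end{thm}

These results take the pair $(G_M,\alpha_M)$ as given. They leave a
\emph{realization problem}, which for a fixed $V$ asks:
\begin{itemize}
\item[(1)] Which finite subgroups of $\Aut(V)$ are inertia groups of
irreducible weak modules?
\item[(2)] Which cohomology classes occur with a given inertia group?
\item[(3)] For a given $G$, which of the decompositions allowed by
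Theorem~\ref{known} take place?
\end{itemize}
Modules with $G_M=1$ have been found among explicit Whittaker modules, for
example over the Heisenberg and Weyl vertex algebras and tensor powers of the
Virasoro vertex algebra \cite{ALPY1,ALPY2}. As far as we know, questions (1)
and (2) have not been answered even for the Heisenberg or affine vertex
operator algebras. For a simple affine algebra there is the added difficulty
that a module has to satisfy all relations of the simple quotient, and these
are not known explicitly at a general level.

\subsection*{Main results of the paper}
Assume that $V$ is strongly finitely generated, with associated variety $X_V$.
We call an irreducible closed subvariety $Z\subset X_V$ of positive dimension
\emph{accessible} if the vector fields on $Z$ induced by modes of $V$ span its
generic tangent space (Definition~\ref{accessible}). For instance, a Poisson
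subvariety of positive dimension with a dense symplectic leaf that is open in it
is accessible. Let $\Fix(Z)$ be the group of automorphisms of $V$ which fix
every point of $Z$.

\begin{main}[cf.\ Theorem \ref{main}]
Let $Z\subset X_V$ be accessible. Let $H\le\Aut(V)$ preserve $Z$ and contain
$\Fix(Z)$ with finite index, and let $\alpha\in H^2(H/\Fix(Z),\C^\times)$.
Then there are continuum many pairwise non-isomorphic irreducible weak
$V$--modules $M$ such that $I_M=H$ and $\alpha_M$ is the inflation of $\alpha$.
\end{main}

This solves the realization problem for three basic families.

\begin{main}[cf.\ Theorems \ref{affine}, \ref{heis} and \ref{perm}]\leavevmode
\begin{itemize}
\item[(1)] Let $V$ be a Heisenberg vertex operator algebra, or a simple affine
vertex operator algebra $L_k(\g)$ with $\g$ simple and
$k\notin\Z_{\ge0}\cup\{-h^\vee\}$. Then every pair $(H,\alpha)$ with
$H\le\Aut(V)$ finite and $\alpha\in H^2(H,\C^\times)$ is of the form
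$(I_M,\alpha_M)$.
\item[(2)] Let $U$ be strongly finitely generated of CFT type, and let $G=S_n$
act on $U^{\otimes n}$, where $n\ge3$. Then every pair $(H,\alpha)$ with
$H\le G$ is of the form $(G_M,\alpha_M)$ if and only if $U$ is not
$C_2$--cofinite.
\end{itemize}
\end{main}

The first theorem also applies to quasi-lisse vertex operator algebras
(Corollary~\ref{quasi}). It gives a sufficient condition only, and we do not
solve the problem for every simple $V$. In particular, we do not know whether
all components of $X_V$ of positive dimension are accessible when $V$ is simple.

\subsection*{Points vs.\ curves in the associated variety}
We describe the method and the origin of its ingredients.
\begin{itemize}
\item Li \cite{Li1} showed that linear functionals on $V/C_2(V)$ lie in a weak
module inside $V^*$. In particular, every point of $X_V$ generates a weak
module. Points of $X_V$ are also used as functionals on $V$ in \cite{ZC}.
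Modules obtained in this way automatically satisfy all relations of $V$.

\item A point is not enough for our purpose. Its whole stabilizer in $\Aut(V)$
acts linearly on the module that it generates, so it gives no way to choose
the group or the cocycle.

\item We replace the point by a curve $C\subset X_V$ with a connection $N$, and
functionals by differential operators from $V$ to $N$. The de Rham cohomology
of this space of operators is a weak $V$--module. Li's filtration \cite{Li2}
and the Weyl algebra argument behind Kashiwara's equivalence
\cite[Section 1.6]{HTT} show that each nonzero submodule meets a copy of $N$.

\item We then design $N$. A fractional slope at one point makes it irreducible,
by a classical criterion (cf.\ \cite{K}). Poles of high order force the weak
module to have an irreducible socle. A generic exact form removes all unwanted
symmetries.
\end{itemize}

\subsection*{Organization of the paper}
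Section 2 fixes notation. Section 3 constructs the modules attached to
connections and distinguishes them from one another. The main theorem is proved
in Section 4. Sections 5, 6 and 7 apply it to affine and quasi-lisse algebras,
to Heisenberg algebras and to permutation orbifolds.

\section{Basics}

We work over $\C$. Throughout, $(V,Y,\mathbf 1,\omega)$ is a strongly finitely
generated vertex operator algebra, graded by $\Z$ with finite-dimensional
weight spaces and weights bounded below. We write
$Y(a,z)=\sum_n a_nz^{-n-1}$. Automorphisms of $V$ are required to fix $\omega$.
We denote by $\cU$ the subalgebra of $\End V$ generated by all modes $a_n$.

For a weak module $M$ and $g\in\Aut(V)$, the module $g\circ M$ is the space $M$
with vertex operators $Y_M(g^{-1}a,z)$. Thus $g\in I_M$ exactly when there is a
linear bijection $\phi(g)$ of $M$ with
\begin{equation}\label{implement}
\phi(g)Y_M(a,z)=Y_M(ga,z)\phi(g)\qquad(a\in V).
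\end{equation}
An irreducible weak module has countable dimension, so Dixmier's form of
Schur's lemma applies to it. Hence $\phi(g)$ is unique up to a scalar, and the
equation $\phi(g)\phi(g')=\alpha_M(g,g')\phi(gg')$ defines the class $\alpha_M$.

Let $C_2(V)$ be the span of the vectors $a_{-2}b$. The quotient $R=V/C_2(V)$
is a finitely generated Poisson algebra, whose product and bracket are induced
by $a_{-1}b$ and $a_0b$ \cite{Z}. Its maximal spectrum is the \emph{associated
variety} $X_V$ \cite{A}. For an irreducible closed subvariety $Z\subset X_V$
we write $\cO(Z)$ for its coordinate ring and $\pi_Z:V\to\cO(Z)$ for the
natural surjection.

\begin{defn}\label{accessible}
Let $\mathfrak d_Z$ be the set of derivations $\theta$ of $\cO(Z)$ for which
there is $u\in\cU$ with
\[
\pi_Z\circ u=\theta\circ\pi_Z .
\]
We call $Z$ \emph{accessible} if $\dim Z\ge1$ and $\mathfrak d_Z$ spans
$\Der\C(Z)$ over the function field $\C(Z)$.
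\end{defn}

Replacing $u$ by $a_{-1}u$ shows that $\mathfrak d_Z$ is an $\cO(Z)$--module.
Automorphisms of $V$ carry accessible subvarieties to accessible subvarieties.

For $p\in\Z$ let $F^p$ be the span of the vectors
$a^1_{-k_1-1}\cdots a^s_{-k_s-1}b$ with $k_i\ge0$ and $\sum k_i\ge p$. Then
$F^p=V$ for $p\le0$ and $F^1=C_2(V)$. By
\cite[Proposition 2.11 and Theorem 2.12]{Li2}, for $a\in F^p$ we have
\begin{equation}\label{Li}
a_nF^q\subset F^{p+q-n-1}\quad(n\in\Z),\qquad
a_nF^q\subset F^{p+q-n}\quad(n\ge0),
\end{equation}
and $a_{-1}b$ induces a commutative associative product on
$\bigoplus_{p\ge0}\gr^pV$, where $\gr^pV=F^p/F^{p+1}$. In particular, each
$\gr^pV$ is an $R$--module.

For $j\in\Z$ let $\cU_j$ be the span of the products
$b^1_{n_1}\cdots b^s_{n_s}$ with $b^i\in F^{p_i}$, $p_i\in\Z$ and
$\sum_i(n_i+1-p_i)\le j$. These spaces exhaust $\cU$.

\begin{lemma}\label{order}
We have $\cU_jF^q\subset F^{q-j}$ and $[\cU_j,a_{-1}]\subset\cU_{j-1}$ for all
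$a\in V$.
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{Li}. For the second, the Leibniz rule
reduces us to a single mode $b_n$ with $b\in F^p$. We have
\[
[b_n,a_{-1}]=\sum_{i\ge0}\binom ni(b_ia)_{n-1-i},
\]
and $b_ia\in F^{p-i}$ by \eqref{Li}. So every term belongs to $\cU_{n-p}$.
\end{proof}

We also need Li's extension of the contragredient module. Let $N$ be a vector
space. The algebra $\cU$ acts on $\Hom_\C(V,N)$ from the right by composition.
Set
\[
D(V,N)=\{e\in\Hom_\C(V,N)\mid \text{for each }a\in V,\ ea_n=0\text{ for }n\ll0\},
\]
\[
Y^*(a,z)e=e\circ Y\bigl(e^{zL(1)}(-z^{-2})^{L(0)}a,\,z^{-1}\bigr).
\]
The commutator formula shows that $D(V,N)$ is stable under $\cU$. By
\cite[Section 2]{Li1}, $(D(V,\C),Y^*)$ is a weak $V$--module. The same is then
true of $D(V,N)$: truncation holds by definition, and the Jacobi identity can
be checked after composing with linear functionals on $N$.

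By the inversion formula of \cite[Proposition 5.3.1]{FHL}, each operator
$e\mapsto ea_n$ is a finite linear combination of modes of $Y^*$, and
conversely. The formulas involve only $L(0)$ and $L(1)$, which commute with
$\Aut(V)$. This has two consequences for subquotients of modules $D(V,N)$.
Their weak submodules and homomorphisms are the right $\cU$--submodules and
$\cU$--homomorphisms. Moreover, \eqref{implement} is equivalent to
\begin{equation}\label{implement2}
\phi(g)(ea_n)=(\phi(g)e)(ga)_n\qquad(a\in V,\ n\in\Z).
\end{equation}
From now on we work with the right action.

\section{On weak modules attached to connections on curves}

In this section $C\subset X_V$ is an irreducible closed curve, possibly
singular. We write $\p\subset R$ for its prime ideal, $\cO=R/\p$, $K=\C(C)$ and
$\pi=\pi_C$.

A \emph{connection} on $C$ is a nonzero finite-dimensional $K$--vector space
$N$ with $\C$--linear operators $\nabla_\theta$, depending $K$--linearly on
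$\theta\in\Der K$, such that
\[
\nabla_\theta(fn)=\theta(f)n+f\nabla_\theta n\qquad(f\in K,\ n\in N).
\]
Since $\dim_K\Der K=1$, a connection is determined by $\nabla_\theta$ for any
one $\theta\ne0$. It is \emph{irreducible} if it has no nonzero proper
$K$--subspace stable under $\nabla_\theta$.

Let $N$ be a connection. For $a\in V$ define a $K$--linear operator on
$\Hom_\C(V,N)$ by
\[
\delta_ae=ea_{-1}-\pi(a)e .
\]

\begin{defn}
Let $\cE(N)$ be the space of all $e\in\Hom_\C(V,N)$ for which there are
integers $p,d\ge0$ such that $e(F^p)=0$ and
$\delta_{a^1}\cdots\delta_{a^d}e=0$ for all $a^1,\dots,a^d\in V$.
\end{defn}

For $n\in N$ we denote the map $v\mapsto\pi(v)n$ by $n\pi$. It kills $F^1$ and
is annihilated by every $\delta_a$, so it lies in $\cE(N)$.

\begin{lemma}\label{E}
The space $\cE(N)$ is a weak submodule of $D(V,N)$. It is stable under the
operators $\delta_a$, and under left composition with elements of $K$ and with
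the operators $\nabla_\theta$.
\end{lemma}

\begin{proof}
Let $e\in\cE(N)$, with $p$ and $d$ as in the definition. Then $ea_n=0$ for
$n\le-p-1$, so $e\in D(V,N)$. Stability under $K$ and $\delta_a$ is clear,
because $a_{-1}F^p\subset F^p$. For $u\in\cU_j$ we have
\begin{align}
\delta_a(eu)&=(\delta_ae)u+e[u,a_{-1}],\label{right}\\
\delta_a(\nabla_\theta e)&=\nabla_\theta(\delta_ae)+\theta(\pi(a))e.\label{left}
\end{align}
By \eqref{left}, any $d+1$ operators $\delta_a$ annihilate $\nabla_\theta e$.

For $eu$ we may assume $j\ge0$. By Lemma~\ref{order}, $eu$ kills $F^{p+j}$.
Apply $d+p+j$ operators $\delta_a$ to $eu$ and expand by \eqref{right}. In each
term, either at least $d$ of them act on $e$, or at least $p+j$ commutators
are applied to $u$. In the second case the resulting operator lies in
$\cU_{-p}$ and maps $V$ into $F^p$. In both cases the term vanishes.
\end{proof}

Left composition commutes with the right action of $\cU$. For
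$0\ne\theta\in\Der K$ we may therefore define a weak $V$--module
\[
\cM(N)=\cE(N)/\nabla_\theta\,\cE(N).
\]
It is independent of $\theta$ up to isomorphism. Indeed, multiplication by
$f\in K^\times$ induces an isomorphism from the quotient formed with $\theta$
to the one formed with $f\theta$. This isomorphism preserves the image of
$N\pi$.

\begin{prop}\label{key}
The map $n\mapsto[n\pi]$ embeds $N$ in $\cM(N)$. Identify $N$ with its image.
\begin{itemize}
\item[(1)] For every $w\in\cM(N)\setminus N$ there is $c\in\ker\pi$ with
$0\ne wc_{-1}\in N$. In particular, every nonzero submodule of $\cM(N)$ meets
$N$ nontrivially.
\item[(2)] We have $na_{-1}=\pi(a)n$ for $n\in N$ and $a\in V$, and
\[
N=\{w\in\cM(N)\mid wc_{-1}=0\text{ for all }c\in\ker\pi\}.
\]
\item[(3)] Suppose that $\cM(N)$ is formed with $\theta\in\mathfrak d_C$, and
let $u\in\cU$ satisfy $\pi u=\theta\pi$. Then $nu=-\nabla_\theta n$ for $n\in N$.
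\end{itemize}
\end{prop}

\begin{proof}
Except in (3), we are free to choose $\theta$. Take a nonconstant
$x=\pi(a)\in\cO$, and put $\partial=\nabla_{d/dx}$ and $\delta=\delta_a$.
On $\cE(N)$ the operator $\delta$ is locally nilpotent, and
$[\delta,\partial]=1$ by \eqref{left}. Hence
$\Pi=\sum_{j\ge0}(-1)^j\partial^j\delta^j/j!$ is well defined and satisfies
$\delta\Pi=0$ and $\Pi\partial=0$. It is the identity on $\ker\delta$, and the
image of $1-\Pi$ lies in $\partial\cE(N)$. Therefore
\begin{equation}\label{split}
\cE(N)=\ker\delta\oplus\partial\,\cE(N).
\end{equation}
As $N\pi\subset\ker\delta$, the space $N$ embeds in $\cM(N)$.

(1) By \eqref{split}, $w$ is represented by some
$e\in\ker\delta\setminus N\pi$. Choose $p\ge0$ with $e(F^p)\ne0$ and
$e(F^{p+1})=0$, so that $e$ induces a map on $\gr^pV$. For $b\in\ker\pi$ the
operator $\delta_b$ is right composition with $b_{-1}$. So the induced map
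kills $\p^d\gr^pV$ for large $d$. Let $q\ge0$ be maximal such that it does not
kill $\p^q\gr^pV$. We obtain a nonzero map
\[
\bar e:P\longrightarrow N,\qquad P=\p^q\gr^pV/\p^{q+1}\gr^pV,
\]
where $P$ is an $\cO$--module.

We claim that $\bar e$ is $\cO$--linear. For $y\in\cO$ define $\Delta_y$ on
$\Hom_\C(P,N)$ by $(\Delta_y\varphi)(v)=\varphi(yv)-y\varphi(v)$. These are
commuting $K$--linear operators, and $y\mapsto y+\Delta_y$ is a ring
homomorphism. By the choice of $e$, we have $\Delta_x\bar e=0$, and each
$\Delta_y$ has a power which kills $\bar e$. Since $K/\C(x)$ is separable and
algebraic, there is a polynomial $f$ in two variables with $f(x,y)=0$ and
$f_2(x,y)\ne0$, where $f_2$ is the derivative in the second variable. Taylor's
formula gives
\[
0=f(x+\Delta_x,\,y+\Delta_y)\,\bar e
 =\bigl(f_2(x,y)+\Delta_yQ(\Delta_y)\bigr)\Delta_y\bar e
\]
for a polynomial $Q$ over $K$. On $K[\Delta_y]\bar e$ the operator in
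parentheses is a nonzero scalar plus a nilpotent operator, so it is invertible.
Thus $\Delta_y\bar e=0$, which proves the claim.

If $(p,q)=(0,0)$, the claim gives $e=e(\mathbf 1)\pi$, contrary to our
assumption. So $(p,q)\ne(0,0)$. Choose $c\in F^p$ with class in $\p^q\gr^pV$
and $e(c)\ne0$. Then $c\in\ker\pi$. For $v\in V$, commutativity of the graded
algebra shows that the class of $c_{-1}v$ in $P$ is $\pi(v)$ times the class
of $c$. By the claim, $e(c_{-1}v)=\pi(v)e(c)$. In other words
$ec_{-1}=e(c)\pi$, which proves (1).

(2) The first formula holds because $\pi(a_{-1}v)=\pi(a)\pi(v)$. The second
follows from the first and from (1).

(3) The Leibniz rule gives
$\nabla_\theta\circ(n\pi)=(\nabla_\theta n)\pi+(n\pi)u$, and the left side is
zero in $\cM(N)$.
\end{proof}

\begin{coro}\label{socle}
Let $0\ne\theta\in\mathfrak d_C$. Suppose that some nonzero $n_0\in N$ lies in
every nonzero $\nabla_\theta$--stable $\cO$--submodule of $N$. Then $\cM(N)$
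has a unique irreducible submodule.
\end{coro}

\begin{proof}
Let $L\subset\cM(N)$ be a nonzero submodule. By Proposition~\ref{key},
$L\cap N$ is a nonzero $\nabla_\theta$--stable $\cO$--submodule of $N$. Thus
$n_0\cU\subset L$, and $n_0\cU$ is the smallest nonzero submodule.
\end{proof}

\begin{prop}\label{recover}
Let $N$ and $N'$ be irreducible connections on accessible curves $C$ and $C'$.
If a nonzero submodule $L\subset\cM(N)$ is isomorphic to a submodule
$L'\subset\cM(N')$, then $C=C'$ and $N\cong N'$.
\end{prop}

\begin{proof}
If $\pi(a)=0$, then $a_{-1}$ acts locally nilpotently on $L$, by the definition
of $\cE(N)$. If $\pi(a)\ne0$, it preserves the nonzero subspace $L\cap N$ and
is injective there. So $L$ determines $\ker\pi$, and $C=C'$.

Form both modules with the same nonzero $\theta\in\mathfrak d_C$. By parts (2)
and (3) of Proposition~\ref{key}, an isomorphism $L\to L'$ restricts to an
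$\cO$--linear bijection $L\cap N\to L'\cap N'$ commuting with $\nabla_\theta$.
By irreducibility, these subspaces span $N$ and $N'$ over $K$. Tensoring with
$K$ gives $N\cong N'$.
\end{proof}

Finally we record the effect of an automorphism $g$ of $V$. It induces an
isomorphism from $K$ to $\C(gC)$. Transporting $N$ along this isomorphism gives
a connection $gN$ on $gC$ with the same underlying space. The map
$e\mapsto e\circ g^{-1}$ is a bijection $\cE(N)\to\cE(gN)$. It is compatible
with the connections and sends $ea_n$ to $(eg^{-1})(ga)_n$. Hence
\begin{equation}\label{transport}
g\circ\cM(N)\cong\cM(gN).
\end{equation}

\section{Main result}

\begin{thm}\label{main}
Let $Z\subset X_V$ be accessible. Let $H\le\Aut(V)$ preserve $Z$ and contain
$\Fix(Z)$ with finite index. Put $\bar H=H/\Fix(Z)$ and let
$\alpha\in H^2(\bar H,\C^\times)$. Then there are continuum many pairwise
non-isomorphic irreducible weak $V$--modules $M$ such that $I_M=H$ and
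$\alpha_M$ is the inflation of $\alpha$ to $H$.
\end{thm}

The proof uses four lemmas. The first supplies a curve, and the other three
concern a family of connections on it.

\begin{lemma}\label{curve}
There is an accessible $H$--stable curve $C\subset Z$ with $\Fix(C)=\Fix(Z)$.
\end{lemma}

\begin{proof}
The finitely generated $\cO(Z)$--module $\Der\cO(Z)/\mathfrak d_Z$ is torsion.
Choose $0\ne f\in\cO(Z)$ which annihilates it, and such that
$Z^\circ=\{f\ne0\}$ is smooth.

Every irreducible closed curve $C\subset Z$ meeting $Z^\circ$ is accessible.
Indeed, a nonzero derivation of $\cO(C)$ gives a derivation
$\cO(Z^\circ)\to\cO(C\cap Z^\circ)$. This lifts to a derivation of
$\cO(Z^\circ)$, because the module of differentials of $Z^\circ$ is projective.
After multiplication by a power of $f$, the lift belongs to $\mathfrak d_Z$.
It preserves the ideal of $C$ and induces a nonzero element of $\mathfrak d_C$.

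Let $R'\subset R$ be the image of a sum of finitely many weight spaces of $V$,
large enough to generate $R$. It is finite-dimensional and stable under
$\Aut(V)$. Choose a finite $H$--stable set $S\subset Z$ which meets $Z^\circ$,
and such that every element of $R'$ vanishing on $S$ vanishes on $Z$. If an
automorphism $g$ fixes $S$ pointwise, then $gy-y$ vanishes on $S$, and hence on
$Z$, for every $y\in R'$. Thus $g\in\Fix(Z)$. It therefore suffices to find an
irreducible closed $H$--stable curve with $S\subset C\subset Z$.

Suppose that $Z'\subset Z$ is irreducible, closed and $H$--stable, contains
$S$, and has dimension at least two. Let $J$ be the ideal of functions in
$\cO(Z')^{\bar H}$ vanishing on $S$. Its zero set in $Z'$ is $S$. Take
$0\ne f_0\in J$ and algebra generators $x_i$ of $\cO(Z')^{\bar H}$. Let
$P\subset J$ be a finite-dimensional subspace containing generators of $J$,
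the element $f_0$, and all $f_0x_i$. The morphism
$Z'\setminus S\to\mathbb P(P^*)$ is generically finite. By Bertini's theorem
\cite[Theorem 3.3.1]{La}, a general element of $P$ has an irreducible zero set
in $Z'\setminus S$. Every component of its zero set in $Z'$ has dimension
$\dim Z'-1\ge1$, so no component lies in $S$. Hence this zero set is
irreducible. It is $H$--stable and contains $S$. Starting with $Z'=Z$ and
repeating this step, we reach a curve.
\end{proof}

Fix such a curve, and use the notation $\cO,K,\pi$ of Section 3. The finite
group $\bar H$ acts faithfully on $K$. A \emph{place} will mean a point of the
smooth projective model of $C$.

Take a nonconstant $x\in\cO^{\bar H}$. A nonzero element of $\mathfrak d_C$ has
the form $y\,d/dx$ with $0\ne y\in\cO$. Then
\[
\theta=\Bigl(\prod_{g\in\bar H}gy\Bigr)\frac d{dx}
\]
is a nonzero $\bar H$--invariant element of $\mathfrak d_C$.

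Represent $\alpha$ by a cocycle. Choose a nonzero finite-dimensional space $W$
with invertible operators $\rho(g)$ satisfying
$\rho(g)\rho(g')=\alpha(g,g')\rho(gg')$, for example the regular module of
$\C^\alpha[\bar H]$. Let $r=\dim W$, and let $\tilde g=g\otimes\rho(g)$ act on
$K\otimes W$. Conjugation by the operators $\tilde g$ is an action of $\bar H$
on $K\otimes\End W$.

\begin{lemma}\label{irred}
There is an $\bar H$--invariant $A\in K\otimes\End W$ such that $\theta+A$
preserves no nonzero proper $K$--subspace of $K\otimes W$.
\end{lemma}

\begin{proof}
Choose a place $p$ with trivial stabilizer in $\bar H$, a local parameter
$t\in K$ at $p$, and a basis $w_0,\dots,w_{r-1}$ of $W$. Define
$T\in K\otimes\End W$ by
\[
Tw_0=t^{-1}w_{r-1},\qquad Tw_i=w_{i-1}\quad(1\le i<r).
\]
By weak approximation there is a matrix $A_1$ which is as close as we wish to
$t^{-1}\theta(t)T$ at $p$, and to $0$ at the other places in the orbit of $p$.
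For a close enough approximation, the invariant matrix
$A=\sum_g\tilde gA_1\tilde g^{-1}$ satisfies
\[
D:=\frac t{\theta(t)}(\theta+A)=t\frac d{dt}+T+T',
\]
where all entries of $T'$ vanish at $p$.

Embed $K\otimes W$ in $\C((\tau))$ by expanding at $p$ and sending $t^jw_i$ to
$\tau^{rj+i}$. Then $T$ is multiplication by $\tau^{-1}$, while $t\,d/dt$ and
$T'$ do not lower the valuation in $\tau$. So $D$ lowers the valuation of every
nonzero vector $n$ by exactly one. The vectors $n,Dn,\dots,D^{r-1}n$ thus have
distinct valuations modulo $r$, and are linearly independent over $K$. Any
stable $K$--subspace containing $n$ contains all of them.
\end{proof}

Choose $0\ne h\in\cO^{\bar H}$ with the following properties:
\begin{itemize}
\item[(a)] $hA\in\cO\otimes\End W$;
\item[(b)] the open set $\{h\ne0\}\subset C$ is smooth, and $\theta$ has no
zero on it;
\item[(c)] $h$ vanishes at three or more places.
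\end{itemize}
To obtain $h$, take a nonzero element of $\cO$ which clears the denominators of
$A$ and vanishes on a sufficiently large finite subset of $C$, and multiply its
conjugates under $\bar H$.

Fix a finite-dimensional subspace $\Psi\subset\cO^{\bar H}$ which generates
this algebra and satisfies $\Psi\cap\C=0$. Let $\eta$ be the rational
differential with $\eta(\theta)=1$. Let $B\ge1$ bound the pole orders, at all
places, of $\eta$, of $(\tr A)\eta$, and of $d\psi$ for all $\psi\in\Psi$.
Finally, choose $m\ge2$ so large that $h^{-m}\eta$ has a pole of order greater
than $B$ at each zero of $h$.

\begin{defn}
For $\psi\in\Psi$, let $N_\psi$ be the connection on $K\otimes W$ given by
\[
\nabla_\theta=\theta+A+h^{-m}+\theta(\psi).
\]
\end{defn}

The last two terms are scalars, so $N_\psi$ is irreducible by
Lemma~\ref{irred}. Each $\tilde g$ commutes with $\nabla_\theta$.

\begin{lemma}\label{lattice}
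Every nonzero $\nabla_\theta$--stable $\cO$--submodule $S$ of $N_\psi$ contains
$\Lambda=\cO\otimes W$.
\end{lemma}

\begin{proof}
We indicate localization at $h$ by a subscript. The $\cO_h$--module
$S'=S_h\cap\Lambda_h$ is nonzero and $\nabla_\theta$--stable, so it spans
$N_\psi$ over $K$. Hence the annihilator $J$ of $\Lambda_h/S'$ is a nonzero
ideal of $\cO_h$. The identity
$\theta(f)n=\nabla_\theta(fn)-f\nabla_\theta n$ shows that $\theta(J)\subset J$.
By (b), $\theta$ lowers the order of every zero of a nonzero function on
$\{h\ne0\}$. So $J$ has no common zero, and $S'=\Lambda_h$.

It follows that $h^j\Lambda\subset S$ for some $j\ge0$. Suppose that $j\ge1$,
and let $n\in\Lambda$. Then $S$ contains
\[
\nabla_\theta(h^{j+m-1}n)=h^{j-1}n+(j+m-1)\theta(h)h^{j+m-2}n
+h^{j+m-1}\bigl(\theta+A+\theta(\psi)\bigr)n .
\]
By (a) and $m\ge2$, all terms on the right except the first lie in
$h^j\Lambda$. Thus $h^{j-1}\Lambda\subset S$. Descending induction gives
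$\Lambda\subset S$.
\end{proof}

\begin{lemma}\label{rigid}
The connections $N_\psi$ are pairwise non-isomorphic. For $\psi$ outside a
finite union of proper affine subspaces of $\Psi$, every
$\sigma\in\Aut(K/\C)$ with $\sigma N_\psi\cong N_\psi$ belongs to $\bar H$.
\end{lemma}

\begin{proof}
The determinant of $N_\psi$ has connection form
\[
\kappa_\psi=(\tr A+rh^{-m})\eta+r\,d\psi .
\]
The forms of isomorphic connections of rank one differ by an element of the
additive group $d\log K^\times$. Such an element has at most simple poles,
whereas the differential of a nonconstant function has a pole of order at least
two. Thus $N_\psi\cong N_{\psi'}$ implies that $\psi-\psi'$ is constant, and so
$\psi=\psi'$.

Suppose that $\sigma N_\psi\cong N_\psi$. Then
\begin{equation}\label{dlog}
\sigma\kappa_\psi-\kappa_\psi\in d\log K^\times .
\end{equation}
By the choice of $B$ and $m$, the places at which $\kappa_\psi$ has a pole of
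order greater than $B$ are exactly the zeros of $h$. Hence $\sigma$ lies in the
group $\Gamma$ of automorphisms of $K$ preserving this set of places. The group
$\Gamma$ does not depend on $\psi$. It is finite by (c), since a smooth
projective curve has only finitely many automorphisms preserving a given finite
set of at least three points.

Fix $\sigma\in\Gamma\setminus\bar H$. If $\psi$ and $\psi'$ both satisfy
\eqref{dlog} and $\chi=\psi-\psi'$, then
$r\,d(\sigma\chi-\chi)\in d\log K^\times$. So $\sigma\chi-\chi$ is constant,
and this constant is zero because $\sigma$ has finite order. Now $\Psi$
generates the field $K^{\bar H}$, and $K/K^{\bar H}$ is Galois with group
$\bar H$. Hence $\sigma$ does not fix $\Psi$ pointwise. The solutions $\psi$ of
\eqref{dlog} therefore lie in a proper affine subspace. Taking the union over
$\Gamma\setminus\bar H$ finishes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
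Choose $\psi$ outside the exceptional set of Lemma~\ref{rigid}. Since
$\Psi\ne0$, there are continuum many choices. By Lemma~\ref{lattice} and
Corollary~\ref{socle}, $\cM(N_\psi)$ has a unique irreducible submodule
$M=M_\psi$. These modules are pairwise non-isomorphic by
Proposition~\ref{recover} and Lemma~\ref{rigid}.

Let $g\in H$, and write $\tilde g$ for the operator attached to its image in
$\bar H$. Define
\[
\phi(g)e=\tilde g\circ e\circ g^{-1}\qquad(e\in\cE(N_\psi)).
\]
We have $gF^p=F^p$ and $\phi(g)\delta_a=\delta_{ga}\phi(g)$, so $\phi(g)$ is a
bijection of $\cE(N_\psi)$. It commutes with $\nabla_\theta$, and therefore acts
on $\cM(N_\psi)$. It satisfies \eqref{implement2}, so it permutes the submodules
and preserves $M$. Thus $H\subset I_M$. The operators $\phi(g)$ multiply with
the same cocycle as the $\rho(g)$. Hence the restriction of $\alpha_M$ to $H$
is the inflation of $\alpha$.

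Conversely, let $g\in I_M$. By \eqref{transport}, $M\cong g\circ M$ is
isomorphic to a submodule of $\cM(gN_\psi)$. Proposition~\ref{recover} gives
$gC=C$ and $gN_\psi\cong N_\psi$. By Lemma~\ref{rigid}, $g$ acts on $K$ as an
element of $\bar H$. Therefore $g\in H\cdot\Fix(C)=H$. \qed

\begin{coro}\label{finite}
Let $G\le\Aut(V)$ be a finite group which preserves an accessible subvariety $Z$
and acts faithfully on it. For every $H\le G$ and $\alpha\in H^2(H,\C^\times)$
there are continuum many pairwise non-isomorphic irreducible weak $V$--modules
$M$ with $(G_M,\alpha_M)=(H,\alpha)$. For $H=1$ these modules are irreducible
over $V^G$. If $V$ is simple, then in all cases
\[
\End_{V^G}(M)\cong\C^\alpha[H].
\]
\end{coro}

\begin{proof}
The group $G$ normalizes $\Fix(Z)$ and meets it trivially. Apply
Theorem~\ref{main} to $H\cdot\Fix(Z)$, whose intersection with $G$ is $H$. The
last two assertions follow from Theorem~\ref{known} and Schur's lemma.
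\end{proof}

\section{Application to affine and quasi-lisse vertex operator algebras}

Let $\g$ be a finite-dimensional simple Lie algebra with dual Coxeter number
$h^\vee$, and let $k\in\C\setminus\{0,-h^\vee\}$. The simple affine vertex
operator algebra $L_k(\g)$, with its Sugawara conformal vector, is strongly
generated by its weight one space $\g$. Its automorphism group is $\Aut(\g)$.

\begin{thm}\label{affine}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] The level $k$ is not a positive integer.
\item[(2)] Some irreducible weak $L_k(\g)$--module has a finite inertia group.
\item[(3)] For every finite $H\le\Aut(\g)$ and every
$\alpha\in H^2(H,\C^\times)$, there are continuum many pairwise non-isomorphic
irreducible weak $L_k(\g)$--modules $M$ with $(I_M,\alpha_M)=(H,\alpha)$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (3) implies (2). If $k$ is a positive integer, every irreducible weak
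module is an integrable highest weight module \cite{DLM}. The operators
$\exp(a_0)$ with $a\in\g$ then show that its inertia group contains all inner
automorphisms of $\g$. So (2) implies (1).

Assume (1). Then $V=L_k(\g)$ is not $C_2$--cofinite \cite{DM2,A}. Hence $X_V$ is
a nonzero closed cone in $\g^*\cong\g$, stable under the adjoint group. The only
closed orbit of this group in $\mathbb P(\g)$ is the orbit of the highest root
line. So $X_V$ contains the closure $Z$ of the minimal nilpotent orbit.

The modes $a_0$ with $a\in\g$ induce the vector fields of the adjoint action.
These span the tangent spaces of the dense orbit in $Z$, so $Z$ is accessible.
It is stable under $\Aut(\g)$. It also spans $\g$, and thus $\Fix(Z)=1$. Now (3)
follows from Theorem~\ref{main}.
\end{proof}

\begin{rem}
Assume (1). Taking $H=1$ gives modules which remain irreducible over $L_k(\g)^G$
for all finite groups $G$ simultaneously. For another example, let
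$G=(\Z/n\Z)^2\subset PGL_n(\C)$ be generated by the clock and shift matrices,
and let $\alpha$ be a nondegenerate class. Then $\C^\alpha[G]$ is the algebra of
$n\times n$ matrices. We obtain irreducible $L_k(\mathfrak{sl}_n)$--modules
which restrict to $n$ copies of one irreducible module of the orbifold.
\end{rem}

Recall that $V$ is \emph{quasi-lisse} if $X_V$ has finitely many symplectic
leaves \cite{AK}.

\begin{coro}\label{quasi}
If $V$ is quasi-lisse, then Theorem~\ref{main} and Corollary~\ref{finite} apply
to every irreducible component $Z$ of $X_V$ of positive dimension.
\end{coro}

\begin{proof}
The component $Z$ is a Poisson subvariety. Since there are finitely many leaves,
its Poisson structure is nondegenerate on a dense open subset
(see \cite[Section 3]{BG}). So the Hamiltonian vector fields span its generic
tangent space. These vector fields are induced by the modes $a_0$ with $a\in V$.
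\end{proof}

\section{Application to the Heisenberg vertex operator algebra}

Let $\h$ be a space of dimension $\ell\ge1$ with a nondegenerate symmetric
bilinear form, and let $M(1)=S(\h\otimes t^{-1}\C[t^{-1}])$ be the Heisenberg
vertex operator algebra with its standard conformal vector. Its automorphism
group is $O(\h)$.

\begin{thm}\label{heis}
For every finite $H\le O(\h)$ and every $\alpha\in H^2(H,\C^\times)$, there are
continuum many pairwise non-isomorphic irreducible weak $M(1)$--modules $M$ with
$(I_M,\alpha_M)=(H,\alpha)$.
\end{thm}

\begin{proof}
Let $b^1,\dots,b^\ell$ be an orthonormal basis of $\h$. In the polynomial
algebra $M(1)$, the subspace $C_2(M(1))$ is the ideal generated by the $b^i(-n)$
with $n\ge2$. So the associated variety is $Z=\h^*$, and $\Fix(Z)=1$. The mode
$b^i(1)$ acts as $\partial/\partial b^i(-1)$. These derivations preserve
$C_2(M(1))$ and induce the coordinate vector fields on $Z$. Thus $Z$ is
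accessible, and Theorem~\ref{main} applies.
\end{proof}

\begin{rem}
For the Whittaker modules of $M(1)$ considered in \cite{ALPY1,ALPY2}, the inertia
group is the stabilizer of the Whittaker function. It is thus the pointwise
stabilizer of a subspace of $\h^*$. Its action can be normalized to fix the
Whittaker vector, so the class is trivial. Theorem~\ref{heis} shows that neither
restriction holds for general irreducible weak modules.
\end{rem}

\section{Permutation orbifolds}

Let $U$ be a strongly finitely generated vertex operator algebra of CFT type,
that is, $U=\bigoplus_{j\ge0}U_j$ with $U_0=\C\mathbf 1$. The group $G=S_n$ acts
on $V=U^{\otimes n}$ by permuting the factors. By a Young subgroup we mean the
group of all permutations preserving each block of a partition of
$\{1,\dots,n\}$.

\begin{thm}\label{perm}
\leavevmode
\begin{itemize}
\item[(1)] If $U$ is not $C_2$--cofinite, then for every $H\le S_n$ and
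$\alpha\in H^2(H,\C^\times)$ there are continuum many pairwise non-isomorphic
irreducible weak $V$--modules $M$ with $(G_M,\alpha_M)=(H,\alpha)$.
\item[(2)] If $U$ is $C_2$--cofinite, then for every irreducible weak
$V$--module $M$ the group $G_M$ is a Young subgroup, and its class is trivial.
\end{itemize}
In particular, for $n\ge3$ all pairs $(H,\alpha)$ occur if and only if $U$ is not
$C_2$--cofinite.
\end{thm}

\begin{proof}
(1) The algebra $U/C_2(U)$ is finitely generated, infinite-dimensional and graded,
with degree zero part $\C$. Hence the cone $X_U$ has a point other than its
vertex. The closure of the $\C^\times$--orbit of this point is an irreducible
curve $C_0$ with a homogeneous ideal. The operator $L(0)$ induces the Euler
derivation of $\cO(C_0)$, which is nonzero.

We have $X_V=(X_U)^n$. Put $Z=(C_0)^n$. The operators $L(0)$ of the $n$ tensor
factors are modes of $V$. They induce the Euler derivations of the $n$ factors of
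$Z$, which form a basis of $\Der\C(Z)$. Thus $Z$ is accessible. The group $S_n$
acts faithfully on it, so Corollary~\ref{finite} applies.

(2) The algebra $V$ is $C_2$--cofinite and of CFT type, so its irreducible weak
modules are ordinary \cite{ABD}. They are therefore tensor products
$M_1\otimes\cdots\otimes M_n$ of irreducible $U$--modules
\cite[Section 4.7]{FHL}. The stabilizer of such a product is the Young subgroup
determined by the relation $M_i\cong M_j$. After isomorphic factors are
identified, this subgroup acts linearly by permuting them, so its class is trivial.

The last assertion follows because the subgroup generated by a $3$--cycle is not a
Young subgroup.
\end{proof}

\end{document}
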